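\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathbf{E}}
\def\R{\mathbf{R}}
\def\1{\mathbf{1}}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\si{\sigma}
\def\ga{\gamma}
\def\la{\lambda}
\def\de{\delta}
\def\WC{\mathcal{W}}
\def\FC{\mathcal{F}}
\def\BB{\mathbf{B}}
\DeclareMathOperator*{\av}{av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the exact order of the Nash error in mean field games with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolokoltsov and Troeva showed that a regular solution of the master equation with common noise
yields a $1/N$-Nash equilibrium of the $N$-player game. We prove that for uniformly convex costs
the same strategies form a $1/N^2$-Nash equilibrium, and we compute the exact constant.
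For a general modulus of convexity $\Psi$ the optimal order is $\Psi^*(1/N)$.
The results hold in any dimension and, with more regularity, for degenerate or controlled noise.
We also show that without the master equation an arbitrary mean field equilibrium has a Nash error
bounded by the square of the sampling error. This is $1/N$ for interactions through moments.
We give a smooth game with an equilibrium that no sequence of strategies can approximate with a
smaller order of error.
\end{abstract}

\section{Introduction}

We write $\mathcal P_2$ for the probability measures on $\R^d$ with finite second moment, equipped
with the Wasserstein distance $\WC_2$. For matrices, $A:B=\mathrm{tr}(AB^T)$. For
$\mathbf x=(x_1,\dots,x_N)\in(\R^d)^N$ we put $\mu_{\mathbf x}=N^{-1}\sum_j\de_{x_j}$.
The letters $C,c$ denote positive constants that do not depend on $N$.

Consider $N$ players whose positions in $\R^d$ solve
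\begin{equation}\label{sde}
dX^i_t=b(t,X^i_t,\mu^N_t,u^i_t)\,dt+\si(t,X^i_t,\mu^N_t,u^i_t)\,dB^i_t+\ga(t,X^i_t,\mu^N_t,u^i_t)\,dW_t.
\end{equation}
Here $\mu^N_t=\mu_{X_t}$, the controls $u^i_t$ take values in $U\subset\R^m$, and the individual noises
$B^1,\dots,B^N$ and the common noise $W$ are independent multidimensional Brownian motions.
Player $i$ minimizes
\begin{equation}\label{cost}
\E\left[\int_t^TJ(s,X^i_s,\mu^N_s,u^i_s)\,ds+V_T(X^i_T,\mu^N_T)\right].
\end{equation}

The limit $N\to\infty$ is described by a function $V(t,x,\mu)$. Its derivatives in $x$ are denoted by
$V_x,V_{xx}$, and
\[
V_\mu(y)=\nabla_y\frac{\de V}{\de\mu(y)},\qquad V_{y\mu}(y)=\nabla_yV_\mu(y),\qquad
V_{x\mu}(y)=\nabla_xV_\mu(y),
\]
\[
V_{\mu\mu}(y,z)=\nabla_y\nabla_z\frac{\de^2V}{\de\mu(y)\de\mu(z)}.
\]
Given a feedback $\hat u(t,x,\mu)$, a hat over a coefficient means that $u=\hat u$ is substituted in it.
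We often omit the arguments $t,\mu$. Put
\[
h(t,x,\mu,u)=J+b\cdot V_x+\tfrac12(\si\si^T+\ga\ga^T):V_{xx}
+\int\ga\,\hat\ga(y)^T:V_{x\mu}(y)\,\mu(dy),
\]
where $J,b,\si,\ga$ are evaluated at $(t,x,\mu,u)$, and
\begin{align*}
\Lambda V={}&\int\left[\hat b(y)\cdot V_\mu(y)
+\tfrac12(\hat\si\hat\si^T+\hat\ga\hat\ga^T)(y):V_{y\mu}(y)\right]\mu(dy)\\
&+\tfrac12\iint\hat\ga(y)\hat\ga(z)^T:V_{\mu\mu}(y,z)\,\mu(dy)\mu(dz).
\end{align*}
The \emph{master equation} for the pair $(V,\hat u)$ is
\begin{equation}\label{master}
\pa_tV+h(t,x,\mu,\hat u)+\Lambda V=0,\qquad
\hat u\in\operatorname*{argmin}_{u\in U}h(t,x,\mu,u),\qquad V|_{t=T}=V_T.
\end{equation}

Start the game from $\mathbf x$ at time $t$, and let the players $j\ge2$ use the controls
$\hat u(s,X^j_s,\mu^N_s)$. A \emph{deviation} of the first player is a progressively measurable
$U$-valued process $u$ with $\E\int|u_s|^2ds<\infty$, together with a solution of \eqref{sde},
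on any filtered space on which $B^1,\dots,B^N,W$ are independent Brownian motions.
Thus both open-loop and closed-loop deviations are allowed. Let $I(u)$ be her cost \eqref{cost}, and
$I(\hat u)$ her cost when she also follows the feedback. The \emph{Nash error} is
\[
\ep_N(t,\mathbf x)=I(\hat u)-\inf_uI(u).
\]
By symmetry, the profile $\hat u$ is an $\ep$-Nash equilibrium for all initial data exactly when
$\sup\ep_N\le\ep$.

The main theorem of Kolokoltsov and Troeva \cite{KT} states that $\ep_N=O(1/N)$ if $V$ is regular,
$d=1$, the drift is affine in $u$, and $\si,\ga$ are non-degenerate functions of $x$.
We address two questions that it leaves open.

Q1) What is the true order of $\ep_N$?

Q2) What error can be achieved when \eqref{master} is not known to have a regular solution?

Section \ref{seclit} reviews earlier work, and Section \ref{secres} states the results and explains the
method. Sections \ref{secent} and \ref{seccost} study the effect of one deviation on the law of the system
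and on the cost. The remaining five sections contain the proofs of the theorems.

\section{Brief literature review}\label{seclit}

Mean field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}.
The latter obtained a Nash error $O(N^{-1/2})$. For coefficients that are Lipschitz in the Wasserstein
distance, Carmona and Delarue \cite{CD13,CD} bound the error by the first power of a dimension-dependent
sampling error. Djete and Touzi \cite{DT} study convergence of the error uniformly in the initial states.

The best order that we know in the literature on general diffusion models is $1/N$. It appears in
\cite{KTY} without common noise, in \cite{KT} with common noise, and in Liao and Mou \cite{LM} for
potential games of controls. These results rest on smoothness in the measure. Huang and Yang \cite{HY}
proved the order $1/N$ for decentralized strategies in linear-quadratic games.

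Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} showed that the functions $V(t,x_i,\mu_{\mathbf x})$
solve the Nash system up to $O(1/N)$, and deduced convergence of the exact equilibria.
Lemma \ref{lemcost} below is a version of their computation and of the generator expansion in \cite{KT}.
Delarue, Lacker and Ramanan \cite{DLR} used this approach to compare trajectories, and Arnese and Lacker
\cite{AL} obtained the entropic rate $(k/N)^2$ for $k$-player marginals. Those estimates concern
values and laws, rather than the gain from a deviation.

In treating Q2) we use the weak formulation of Carmona and Lacker \cite{CL} and the entropy approach to
propagation of chaos of Jabin and Wang \cite{JW} and Lacker \cite{La18}. The fact that a typical player has
little influence on the others in a closed-loop game is central to Lacker \cite{La20}, and a quantitative
form of it enters our last proof. Mean field equilibria that are not limits of \emph{exact} Nash
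equilibria are known \cite{CDFP,NST}. Theorem \ref{th5} gives a sharp quantitative statement of this kind
for approximate equilibria.

\section{Our strategy and results}\label{secres}

All coefficients are assumed measurable. We call $\Psi:[0,\infty)\to[0,\infty]$ a \emph{modulus of
convexity} if $\Psi(0)=0$, $\Psi\not\equiv0$, and $r\mapsto\Psi(\sqrt r)$ is convex and lower
semicontinuous. Put $\Psi^*(p)=\sup_{r\ge0}(pr-\Psi(r))$. Our assumptions are as follows.

\begin{itemize}
\item[(A1)] The pair $(V,\hat u)$ solves \eqref{master} on $[0,T]\times\R^d\times\mathcal P_2$. The
functions $V$, $\pa_tV$, $V_x$, $V_{xx}$, $V_\mu$, $V_{y\mu}$, $V_{x\mu}$, $V_{\mu\mu}$ are bounded and
jointly continuous.
\item[(A2)] The functions $\si,\ga,\hat b,\hat u$ are bounded. Uniformly in the other variables,
$b,\si,\ga$ are Lipschitz in $u$ and $\hat b,\hat\si,\hat\ga$ are Lipschitz in $(x,\mu)$.
\item[(A3)] $h(t,x,\mu,u)-h(t,x,\mu,\hat u)\ge\Psi(|u-\hat u|)$ for a modulus of convexity $\Psi$.
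\end{itemize}
We also need \emph{one} of the following two conditions.
\begin{itemize}
\item[(E)] The coefficients $\si,\ga$ do not depend on $u$, and $b-\hat b=\si\theta$ for a measurable
$\theta(t,x,\mu,u)$ with $|\theta|\le C|u-\hat u|$.
\item[(L)] The derivatives $V_{x\mu},V_{\mu\mu}$ are Lipschitz in $(x,\mu,y,z)$, uniformly in $t$.
\end{itemize}
Condition (E) follows from (A2) when the noise is uncontrolled and $\si\si^T$ is uniformly elliptic,
as in \cite{KT}. Condition (L) allows degenerate and controlled noise.

\begin{theorem}\label{th1}
Assume (A1)--(A3) and either (E) or (L). Then, for all $N,t,\mathbf x$,
\[
\ep_N(t,\mathbf x)\le C\,\Psi^*(1/N).
\]
In particular, if $U$ is convex, $b$ is affine in $u$, $\si,\ga$ do not depend on $u$, and $J$ is uniformly
strongly convex in $u$, then (A3) holds with $\Psi(r)=\la r^2/2$ for some $\la>0$, and
\[
\ep_N(t,\mathbf x)\le C/N^2.
\]
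\end{theorem}

For $\Psi(r)=\la r^p$ with $p\ge2$, the order is $N^{-p/(p-1)}$. If $U$ is bounded, (A3) always holds with
$\Psi=0$ on $[0,\operatorname{diam}U]$ and $\Psi=\infty$ beyond. This gives the order $1/N$ of \cite{KT}.
Each of these orders is optimal, and the alternative ``(E) or (L)'' cannot be omitted.

\begin{theorem}\label{th2}
(i) For every modulus $\Psi$ there is a game with $d=1$ and $\si=\ga=1$ that satisfies (A1)--(A3), (E)
and (L), and for which $\ep_N(0,\mathbf 0)\ge c\,\Psi^*(1/N)$ for all $N$.

(ii) For every $\beta\in(0,1)$ there is a game with constant degenerate $\si$ that satisfies (A1)--(A3)
with $\Psi(r)=r^2/2$, and for which $\ep_N(0,\mathbf 0)\ge cN^{-1-\beta}$ for all large $N$.
\end{theorem}

To describe the leading term of the error, define
\begin{equation}\label{R}
R(t,x,\mu)=\hat\si\hat\si^T(x):V_{x\mu}(x)+\frac12\int\hat\si\hat\si^T(y):V_{\mu\mu}(y,y)\,\mu(dy).
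\end{equation}
Fix $x\in\R^d$ and $\mu_0\in\mathcal P_2$. Let $\mu_t$ be the conditional law, given $W$, of the solution
of the McKean--Vlasov equation with coefficients $\hat b,\hat\si,\hat\ga$ and initial law $\mu_0$.
Let $\bar X$ solve the equation with the same coefficients in the environment $\mu_t$, started at $x$ and
driven by $B^1,W$. Define $Z$ by the martingale representation
\begin{equation}\label{Z}
\Xi:=\int_0^TR(t,\bar X_t,\mu_t)\,dt=\E\,\Xi+\int_0^TZ_t\cdot dB^1_t+\int_0^TZ^0_t\cdot dW_t.
\end{equation}

\begin{theorem}\label{th3}
Assume (A1) and (A2). Let $U=\R^m$, let $\si,\ga$ be independent of $u$, and let
$b=b_1(t,x,\mu)+\si\kappa(t,x,\mu)u$ with $\kappa$ bounded and continuous. Suppose that $\hat u$ and the
Hessian $J_{uu}$ are continuous, and that $J_{uu}$ is bounded with eigenvalues at least $\la>0$.
If $x_1^N\to x$ and $\mu_{\mathbf x^N}\to\mu_0$ in $\mathcal P_2$, then
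\[
\lim_{N\to\infty}N^2\ep_N(0,\mathbf x^N)=\frac12\,\E\int_0^Tq_t\cdot\hat J_{uu}^{-1}q_t\,dt,
\qquad q_t=\kappa^T\left(\si^TV_\mu(\bar X_t)+Z_t\right),
\]
where all functions are evaluated at $(t,\bar X_t,\mu_t)$.
\end{theorem}

Thus the error has order exactly $N^{-2}$ unless $q$ vanishes identically.

We now turn to Q2) and drop (A1)--(A3). Assume instead:
\begin{itemize}
\item[(B)] The set $U$ is compact and convex. The coefficients $\si(t,x),\ga(t,x)$ are bounded and
uniformly Lipschitz in $x$, and $\si$ is a square matrix with bounded inverse. The drift is
$b=b_1(t,x,\mu)+b_2(t,x)u$ with bounded $b_1,b_2$. The cost $J$ is $C^1$ and $\la$-strongly convex in $u$.
The initial positions are i.i.d.\ and independent of the noises.
\end{itemize}
In this setting a \emph{strategy} is a progressively measurable $U$-valued functional of the paths of
$(X^1,\dots,X^N,W)$. Let $P^0$ be the law of \eqref{sde} with $b=0$. Any profile of strategies defines a law
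equivalent to $P^0$, through a Girsanov change of the drifts of $B^1,\dots,B^N$. The Nash error of a
profile is the largest gain that one player can obtain by changing her strategy.

An \emph{equilibrium} consists of a $W$-progressive flow $\mu_t$ and a strategy $\alpha(X,W)$ of a single
player, such that $\alpha$ is optimal in the environment $\mu_t$, and $\mu_t$ is the conditional law of
$X_t$ given $W$ when $\alpha$ is used. We require $V_T(X_T,\mu_T)$ and $\sup_u|J(t,X_t,\mu_t,u)|$ to be
square integrable under $P^0$ and $dt\times P^0$ respectively. Uniqueness is not assumed.

Let $Q$ be the law under which each $X^i$ uses $\alpha(X^i,W)$ in the environment $\mu_t$.
Under $Q$ and given $W$, the points $X^i_t$ are an i.i.d.\ sample from $\mu_t$. For a coefficient $f$,
let $Df$ be the difference of its values at $(X^1_t,\mu^N_t)$ and $(X^1_t,\mu_t)$. Put
\[
\omega_t=\sup_u(|DJ|+|DJ_u|),\qquad \omega^2=|DV_T|^2+\int_0^T\omega_t^2\,dt.
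\]

\begin{theorem}\label{th4}
Assume (B). Take any equilibrium, and let $\ep_N$ be the Nash error of the profile $u^i=\alpha(X^i,W)$.

(i) If $b$ does not depend on $\mu$, then $\ep_N\le C\|\omega\|^2_{L^4(Q)}$.

(ii) Let $J,V_T$ be bounded, and let $b_1,J,J_u,V_T$ be uniformly Lipschitz in $\mu$ with respect to a
measurable pseudometric $\rho(\mu,\nu)\le\|\mu-\nu\|_{TV}$. Then
\[
\ep_N\le C\left(\de_N^2+\frac1N\right),\qquad\de_N^2=\sup_{t\le T}\E_Q\,\rho(\mu^N_t,\mu_t)^2.
\]
\end{theorem}

Suppose that $\mu$ enters in a Lipschitz way through finitely many moments
$F_j(\mu)=\int\tilde F_j\,d\mu^{\otimes k}$ with bounded measurable kernels. Taking
$\rho(\mu,\nu)=c\sum_j|F_j(\mu)-F_j(\nu)|$ gives $\de_N^2\le C/N$. So the order $1/N$ needs neither the master
equation nor smoothness. For the bounded Lipschitz distance, $d\ge3$ and $\mu_0\in\mathcal P_2$, the
estimate of \cite{FG} and the bounded differences inequality give $\de_N^2\le CN^{-2/d}$. This order is
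attained (Remark \ref{remd}).

One may hope that, for smooth data, better strategies would always restore the order $N^{-2}$.
This is false. Take $d=1$, $T=1$, $U=[-2,2]$, $\mu_0=\mathcal N(0,1)$ and
\begin{equation}\label{ex}
b=u,\quad\si=1,\quad\ga=0,\quad J=\tfrac12u^2,\quad V_T(x,\mu)=x\,g\Big(\int y\,\mu(dy)\Big),
\end{equation}
where $g$ is smooth with bounded derivatives, $|g|\le1$, $g(0)=0$ and $g(m)\ge\min(-m,1)$.
For instance, $g$ may equal $-m+m^2$ near zero. Then $\alpha=0$, $\mu_t=\mathcal N(0,1+t)$ is an equilibrium.

\begin{theorem}\label{th5}
In the game \eqref{ex}, the profile $u^i=0$ has Nash error $O(1/N)$. Every sequence of profiles, symmetric
or not, under which $N^{-1}\sum_iX^i_1\to0$ in probability has Nash errors satisfying
\[
\liminf_{N\to\infty}N\ep_N\ge\frac1{4\pi}.
\]
\end{theorem}

\begin{remark}
As in \cite{KT}, the existence of $V$ is a hypothesis in Theorems \ref{th1} and \ref{th3}; see
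\cite{CDLL,CD} for sufficient conditions. Theorems \ref{th2} and \ref{th3} concern the profile $\hat u$,
whereas Theorem \ref{th5} concerns all profiles. The terminal cost in \eqref{ex} grows linearly, so this
example falls under part (i), not part (ii), of Theorem \ref{th4}.
\end{remark}

The idea behind the upper bounds is the following. The cost in the finite game differs from the limiting
cost by a small term, of size $\de$ say. The usual argument estimates this term separately with and without
the deviation, and so obtains an error of order $\de$. But only the \emph{change} of this term matters.
A deviation of size $a$ in $L^2$ creates relative entropy $O(a^2)$, with a constant independent of $N$,
because only one player deviates. Hence the small term changes by $O(\de a)$, while the deviation costs at
least $\Psi(a)$. Maximizing over $a$ gives $\Psi^*(C\de)$. When the master equation has a regular solution,
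$\de=1/N$.

\section{On the entropy of a unilateral deviation}\label{secent}

Let $H(P|Q)$ denote relative entropy. We recall three standard facts.

First, for $\xi\ge0$,
\begin{equation}\label{DV}
\E_P\xi\le H(P|Q)+\log\E_Qe^\xi.
\end{equation}
Also, for any $\xi\in L^2(P)\cap L^2(Q)$,
\begin{equation}\label{hel}
|\E_P\xi-\E_Q\xi|^2\le2H(P|Q)\left(\E_P\xi^2+\E_Q\xi^2\right).
\end{equation}
Indeed, write the difference of the densities as $(\sqrt p-\sqrt q)(\sqrt p+\sqrt q)$, and use the
Cauchy--Schwarz inequality and $\int(\sqrt p-\sqrt q)^2\le H(P|Q)$.

Second, if $P$ is obtained from $Q$ by a Girsanov transformation with bounded drift $\theta$, then
$H(P|Q)=\frac12\E_P\int|\theta_s|^2ds$. For any Brownian motion $\BB$ and any progressive $\theta$,
the law of $\BB+\int\theta\,ds$ has entropy at most $\frac12\E\int|\theta_s|^2ds$ with respect to the Wiener
measure (F\"ollmer's inequality; see \cite[Proposition 1]{Leh}).

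Third, suppose that $\E[\int_\tau^T|Z_s|^2ds\,|\,\FC_\tau]\le K^2$ for all stopping times $\tau$.
The energy inequality and Fefferman's inequality \cite[Chapter 2]{Kaz} state that, for progressive $f$,
\begin{equation}\label{bmo}
\E\Big(\int_0^T|Z|^2ds\Big)^n\le n!\,K^{2n},\qquad
\E\int_0^T|f||Z|\,ds\le\sqrt2K\,\E\Big(\int_0^Tf^2ds\Big)^{1/2}.
\end{equation}
For bounded $f$ put $S_t=\int_0^t|f||Z|\,ds$. Since $S_T^2=2\int S|f||Z|\,ds$, the second inequality applied
to $Sf$ gives
\begin{equation}\label{fef}
\E S_T^2\le8K^2\,\E\int_0^Tf^2ds.
\end{equation}

Now assume (A2). The system in which all players use $\hat u$ has Lipschitz coefficients, so it has a unique
strong solution $\hat X=\mathcal S(\BB)$, where $\BB=(B^1,\dots,B^N,W)$. For a deviation $u$ with state
process $X$, put
\[
\Delta_s=u_s-\hat u(s,X^1_s,\mu^N_s),\qquad\|\Delta\|^2=\E\int_t^T|\Delta_s|^2ds.
\]

\begin{lemma}\label{lemdev}
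(i) For $t\le s\le T$,
$\E\big[|X^1_s-\hat X^1_s|^2+\WC_2^2(\mu_{X_s},\mu_{\hat X_s})\big]\le C\|\Delta\|^2$.

(ii) Assume (E), and let $\tilde\BB$ be obtained from $\BB$ by replacing $B^1$ with
$B^1+\int\theta(s,X^1_s,\mu^N_s,u_s)\,ds$. Then the law of $\tilde\BB$ has entropy at most $C\|\Delta\|^2$
with respect to the Wiener measure, and $X=\mathcal S(\tilde\BB)$.
\end{lemma}

\begin{proof}
(i) The coefficients of $X^1$ differ from $\hat b,\hat\si,\hat\ga$ by $O(|\Delta_s|)$, and those of the other
players are equal to $\hat b,\hat\si,\hat\ga$. Let
$\xi_s=|X^1_s-\hat X^1_s|^2+N^{-1}\sum_j|X^j_s-\hat X^j_s|^2$. This dominates the quantity to be estimated,
and It\^o's isometry gives $\E\xi_s\le C\int_t^s\E\xi_r\,dr+C\|\Delta\|^2$. Apply Gronwall's lemma.

(ii) The entropy bound is F\"ollmer's inequality. In particular, the law of $\tilde\BB$ is absolutely
continuous. An absolutely continuous change of measure preserves stochastic integrals, so
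$\mathcal S(\tilde\BB)$ solves the system with coefficients $\hat b,\hat\si,\hat\ga$ driven by $\tilde\BB$.
By (E), so does $X$. Pathwise uniqueness gives the claim.
\end{proof}

\section{On the cost of a deviating player}\label{seccost}

\begin{lemma}\label{lemcost}
Under (A1) and (A2), every deviation satisfies
\begin{equation}\label{id}
I(u)=V(t,x_1,\mu_{\mathbf x})+\E\int_t^T\left[h(u_s)-h(\hat u)+\frac{r_s+R}{N}\right]ds,
\end{equation}
where $h,\hat u,R$ are evaluated at $(s,X^1_s,\mu^N_s)$ and $|r_s|\le C|\Delta_s|$.
If $\si,\ga$ do not depend on $u$, then $r_s=(b-\hat b)\cdot V_\mu(X^1_s)$.
\end{lemma}

\begin{proof}
Let $v(t,\mathbf x)=V(t,x_1,\mu_{\mathbf x})$. By the chain rule for functions of empirical measures
\cite{KT}, \cite[Vol.~I, Chapter 5]{CD}, the function $v$ is of class $C^{1,2}$, with
\[
\nabla_iv=\1_{i=1}V_x+\frac1NV_\mu(x_i),
\]
\begin{align*}
\nabla_i\nabla_jv={}&\1_{i=j=1}V_{xx}+\frac1{N^2}V_{\mu\mu}(x_i,x_j)\\
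&+\frac1N\left[\1_{i=1}V_{x\mu}(x_j)+\1_{j=1}V_{x\mu}(x_i)^T+\1_{i=j}V_{y\mu}(x_i)\right].
\end{align*}
When the first player uses $u$, the generator of \eqref{sde} is
\[
\mathcal A^u=\sum_ib_i\cdot\nabla_i+\frac12\sum_i\si_i\si_i^T:\nabla_i\nabla_i
+\frac12\sum_{i,j}\ga_i\ga_j^T:\nabla_i\nabla_j,
\]
where the index $i$ marks the coefficients of player $i$.

Take $u=\hat u$ first. The first and third sums, applied to $v$, give exactly the terms of
$h(\hat u)+\Lambda V$ that contain $\hat b$ and $\hat\ga$. The second sum gives the terms that contain
$\hat\si$, and in addition $R/N$. Hence \eqref{master} implies
\[
(\pa_t+\mathcal A^{\hat u})v+\hat J=R/N.
\]
Next, with all differences taken at $x_1$,
\begin{align*}
(\mathcal A^u-\mathcal A^{\hat u})v={}&(b-\hat b)\cdot\nabla_1v
+\tfrac12(\si\si^T+\ga\ga^T-\hat\si\hat\si^T-\hat\ga\hat\ga^T):\nabla_1\nabla_1v\\
&+\sum_{j\ne1}(\ga-\hat\ga)\hat\ga(x_j)^T:\nabla_1\nabla_jv.
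\end{align*}
We have $\nabla_1\nabla_1v=V_{xx}+O(N^{-1})$, and $\nabla_1\nabla_jv=N^{-1}V_{x\mu}(x_j)+O(N^{-2})$ for
$j\ne1$. Therefore $(\mathcal A^u-\mathcal A^{\hat u})v+J-\hat J$ equals
\[
h(u)-h(\hat u)+\frac1N(b-\hat b)\cdot V_\mu(x_1)+\frac1N\,O(|\si-\hat\si|+|\ga-\hat\ga|).
\]
It\^o's formula now gives \eqref{id}. The stochastic integrals are martingales because $\nabla v,\si,\ga$ are
bounded. Both sides are well defined in $(-\infty,\infty]$, since $h(u)\ge h(\hat u)$ and $\hat J$ is bounded
by \eqref{master}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Let $\tau=T-t>0$. Fix a deviation, and put
\[
a^2=\|\Delta\|^2/\tau,\qquad \Xi_N(X)=\int_t^TR(s,X^1_s,\mu_{X_s})\,ds.
\]
By (A3) and Jensen's inequality, $\E\int[h(u_s)-h(\hat u)]\,ds\ge\tau\Psi(a)$. Also
$\E\int|r_s|\,ds\le C\tau a$. We claim that
\begin{equation}\label{key}
|\E\,\Xi_N(X)-\E\,\Xi_N(\hat X)|\le C\tau\|\Delta\|.
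\end{equation}
Under (E), this follows from $|\Xi_N|\le C\tau$, Lemma \ref{lemdev}(ii) and \eqref{hel}.
Under (L), the function $R$ is Lipschitz in $(x,\mu)$, and it follows from Lemma \ref{lemdev}(i).

Subtracting the identities \eqref{id} for $\hat u$ and for $u$, we obtain, with some $C_0\ge1$,
\begin{equation}\label{gain}
I(\hat u)-I(u)\le\tau\left(\frac{C_0a}N-\Psi(a)\right)\le T\,\Psi^*(C_0/N).
\end{equation}
The convexity of $\Psi(\sqrt r)$ gives $\Psi(kr)\ge k^2\Psi(r)$ for $k\ge1$, and hence
\begin{equation}\label{scale}
\Psi^*(kp)\le k^2\Psi^*(p),\qquad k\ge1.
\end{equation}
This proves the general bound. In the particular case, $h-J$ is affine in $u$. So $h$ is
$\la$-strongly convex for some $\la>0$, and it has its minimum over the convex set $U$ at $\hat u$.
This gives (A3) with $\Psi(r)=\la r^2/2$, for which $\Psi^*(p)=p^2/(2\la)$. \qed

\begin{remark}
The proof also covers linear-quadratic games with bounded $\si,\ga$. Let $\Psi(r)=\la r^2/2$ and
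$M(\mu)^2=\int|y|^2\mu(dy)$. Allow $V,\pa_tV$ to grow quadratically, and $V_x,V_\mu,\hat u,\hat b$ linearly, in
$(x,y,M(\mu))$. Then \eqref{id} and \eqref{key} still hold, now with
$|r_s|\le C(1+|X^1_s|+M(\mu^N_s))|\Delta_s|$. Put $m_0=1+|x_1|+M(\mu_{\mathbf x})$.
By Lemma \ref{lemdev}(i) and the usual moment bound for $\hat X$, the gain is at most
$\tau(C(m_0+a)a/N-\la a^2/2)$. Hence $\ep_N(t,\mathbf x)\le Cm_0^2/N^2$ for large $N$.
\end{remark}

\section{Proof of Theorem \ref{th2}}

(i) Take $T=1$, $b=u$, $U=\{u:\Psi(|u|)<\infty\}$, $J=\Psi(|u|)$ and $V_T=\int\sin y\,\mu(dy)$.
Then $V=e^{t-1}\int\sin y\,\mu(dy)$ and $\hat u=0$ solve \eqref{master}, with $h(u)=\Psi(|u|)$, and all the
assumptions hold. Start all players at zero. The constant control $-r$ gains
\[
\frac{\sin r}{eN}-\Psi(r).
\]
Since $\Psi$ grows at least quadratically at infinity, there is $r_0\ge1$ such that, for $p\le1$, the
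supremum defining $\Psi^*(p)$ can be restricted to $r\le r_0$. For such $r$, with $\Psi(r)<\infty$, use the
control $-r/r_0$. We have $\sin(r/r_0)\ge r/(2r_0)$ and $\Psi(r/r_0)\le\Psi(r)/r_0$. Hence
$\ep_N\ge r_0^{-1}\Psi^*(1/(2eN))$, and \eqref{scale} finishes the proof.

(ii) Take $T=1$, $d=2$, $x=(y,z)$ and $U=\R$, with dynamics $dy=u\,dt$, $dz=dB$.
Let $\chi$ be smooth, compactly supported and equal to one near the origin. Put
\[
F(y,m)=\chi(y,m)\,y\,(y^2+m^2)^{(1+\beta)/2},\qquad m(t,\mu)=e^{t/2}\int\sin z\,d\mu.
\]
The function $F$ is $C^2$ with bounded derivatives. Define $V=F(y,m(t,\mu))$, $V_T=V|_{t=1}$ and
$J=\frac12(u^2+F_y^2)$. Then $h(u)=\frac12(u+F_y)^2$ and $\pa_tV+\Lambda V=0$. So (A1)--(A3) hold with
$\hat u=-F_y$.

Start all players at zero. The process $\zeta^N_t=\sqrt N\,m(t,\mu^N_t)$ is a martingale that does not
depend on the controls. Its bracket $\int_0^te^sN^{-1}\sum_j\cos^2B^j_s\,ds$ is bounded and converges to a
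strictly increasing deterministic function. Hence $\sup_t|\zeta^N_t|$ has moments of all orders bounded
uniformly in $N$. Moreover, $\zeta^N$ converges in law in $C[0,1]$ to a centered Gaussian martingale $\zeta$
with strictly increasing variance.

Put $s_N=N^{-(1+\beta)/2}$, and let the first player use $\hat u-\theta s_N$ with a constant $\theta\ge0$.
We have
\[
|F_y|\le C(|m|^{1+\beta}+|y|),\qquad|F|\le C|y|(|m|^{1+\beta}+|y|).
\]
Gronwall's lemma gives $\sup_t|y_t|/s_N\le C(\theta+\sup_t|\zeta^N_t|^{1+\beta})$. Thus her realized cost
divided by $s_N^2$ is uniformly integrable. By homogeneity, locally uniformly in $(\eta,\zeta)$,
\[
s_N^{-1}F_y(s_N\eta,\zeta/\sqrt N)\to|\zeta|^{1+\beta},\qquad
s_N^{-2}F(s_N\eta,\zeta/\sqrt N)\to\eta|\zeta|^{1+\beta}.
\]
Writing $f_t=|\zeta_t|^{1+\beta}$, we conclude that her expected cost divided by $s_N^2$ tends to
\[
\E\int_0^1\left[\tfrac12(f_t+\theta)^2+\tfrac12f_t^2-f_1(f_t+\theta)\right]dt.
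\]
This exceeds its value at $\theta=0$ by $\theta^2/2-c_0\theta$, where $c_0=\E\int_0^1(f_1-f_t)\,dt>0$.
The choice $\theta=c_0$ gives $\liminf N^{1+\beta}\ep_N\ge c_0^2/2$. \qed

\section{Proof of Theorem \ref{th3}}

Condition (E) holds with $\theta=\kappa(u-\hat u)$, and (A3) holds with $\Psi(r)=\la r^2/2$.
Denote the asserted limit by $K$. Realize the systems $\hat X$ for all $N$ on one Wiener space, and write
$\hat\mu^N_s=\mu_{\hat X_s}$.

\emph{Step 1: convergence without deviation.} We have
\begin{equation}\label{poc}
\sup_s\E\left[|\hat X^1_s-\bar X_s|^2+\WC_2^2(\hat\mu^N_s,\mu_s)\right]\to0.
\end{equation}
For i.i.d.\ initial positions with law $\mu_0$, the convergence of the measures is the conditional
propagation of chaos for Lipschitz coefficients \cite[Vol.~II, Theorem 2.12]{CD}. To pass to
$\mathbf x^N$, reorder such a sample so that it is optimally matched with $\mathbf x^N$. The reordering is
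independent of the noises, so it does not change the joint law of $W$ and the empirical measure.
Gronwall's lemma then compares the two systems, and also $\hat X^1$ with $\bar X$.

Since $R$ is bounded and continuous, $\Xi_N(\hat X)\to\Xi$ in $L^2$. Let $Z^N$ be the integrand of $dB^1$ in the
martingale representation of $\Xi_N(\hat X)$. By It\^o's isometry, $Z^N\to Z$ in $L^2(ds\times P)$.
Consequently
\[
q^N_s:=\kappa^T\big(\si^TV_\mu(\hat X^1_s)+Z^N_s\big)\to q_s\quad\text{in }L^2(ds\times P),
\]
where the coefficients in $q^N_s$ are evaluated at $(s,\hat X^1_s,\hat\mu^N_s)$. The martingales generated by
$\Xi_N(\hat X)$ are uniformly bounded. So the first inequality in \eqref{bmo}, applied to all their integrands
together, gives
\begin{equation}\label{expm}
\sup_N\E\exp\big(c\,\langle\text{martingale of }\Xi_N\rangle_T\big)<\infty,\qquad
\sup_N\E\exp\Big(c\int_0^T|q^N_s|^2ds\Big)<\infty.
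\end{equation}

\emph{Step 2: an exact formula.} Fix a deviation. A tilde will mean that a Wiener functional is evaluated
at the process $\tilde\BB$ of Lemma \ref{lemdev}. The martingale representation of $\Xi_N$ remains valid at
$\tilde\BB$ by absolute continuity. Its integrands are square integrable there, by \eqref{expm} and
\eqref{DV}. Therefore
\[
\E\,\Xi_N(X)-\E\,\Xi_N(\hat X)=\E\int_0^T\tilde Z^N_s\cdot\kappa\Delta_s\,ds.
\]
Together with Lemma \ref{lemcost}, this yields
\begin{equation}\label{exact}
I(u)-I(\hat u)=\E\int_0^T\left[h(u_s)-h(\hat u)+N^{-1}\tilde q^N_s\cdot\Delta_s\right]ds.
\end{equation}

\emph{Step 3: upper bound.} On the Wiener space put
\[
\phi^N_s=\sup_{w\in\R^m}\left\{-q^N_s\cdot w-N^2\big[h(\hat u+w/N)-h(\hat u)\big]\right\},\qquad
F_N=\int_0^T\phi^N_s\,ds,
\]
with $h,\hat u$ evaluated at $(s,\hat X^1_s,\hat\mu^N_s)$. Then $0\le\phi^N_s\le|q^N_s|^2/(2\la)$, and the
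supremum can be restricted to $|w|\le2|q^N_s|/\la$. Since $h_u(\hat u)=0$ and $h_{uu}=J_{uu}$, Taylor's formula
and Step 1 show that $\phi^N\to\frac12q\cdot\hat J_{uu}^{-1}q$ in measure. The upper bound for $\phi^N$
converges in $L^1$, so $\E F_N\to K$.

By \eqref{exact}, $N^2(I(\hat u)-I(u))\le\E\tilde F_N$. It suffices to consider deviations with positive gain.
For these, \eqref{gain} gives $\|\Delta\|\le C/N$, so the law of $\tilde\BB$ has entropy at most $C/N^2$.
Apply \eqref{DV} to $F_N/N$ and use \eqref{expm}. For large $N$,
\[
\E\tilde F_N\le\frac CN+N\log\E e^{F_N/N}\le\E F_N+\frac{C'}N.
\]
This is uniform in the deviation. Hence $\limsup N^2\ep_N\le K$.

\emph{Step 4: lower bound.} Let $w$ be a bounded progressive functional of $(B^1,W)$. Change the measure on
the Wiener space by the stochastic exponential of
$N^{-1}\int\kappa(s,\hat X^1_s,\hat\mu^N_s)w_s\cdot dB^1_s$. Under the new measure, $\hat X$ is the state
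process of the deviation $u=\hat u+w/N$, and the coordinate process plays the role of $\tilde\BB$.
The density tends to one in $L^2$. So \eqref{exact} and Step 1 give
\[
N^2(I(\hat u)-I(u))\to-\E\int_0^T\left[\tfrac12w_s\cdot\hat J_{uu}w_s+q_s\cdot w_s\right]ds.
\]
Letting $w\to-\hat J_{uu}^{-1}q$ in $L^2$, we obtain $\liminf N^2\ep_N\ge K$. \qed

\section{Proof of Theorem \ref{th4}}

\emph{Step 1: the limiting problem.} Write $X=X^1$. Under $P^0$ the pair $(X,W)$ generates the same
filtration as $(X_0,B^1,W)$, because $\si$ is invertible. Put
\[
k_s(z,u)=z\cdot\si^{-1}b(s,X_s,\mu_s,u)+J(s,X_s,\mu_s,u).
\]
The function $\min_uk_s(z,u)$ is uniformly Lipschitz in $z$. By \cite{PP}, the backward equation
\[
Y_t=V_T(X_T,\mu_T)+\int_t^T\min_uk_s(Z_s,u)\,ds-\int_t^TZ_s\cdot dB^1_s-\int_t^TZ^0_s\cdot dW_s
\]
has a square integrable solution in this filtration. (The letters $Z,Z^0$ now refer to this equation.)
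All Girsanov densities below are square integrable, so the stochastic integrals with respect to the
transformed Brownian motions are true martingales.

Write $k_s(u)=k_s(Z_s,u)$. In the environment $\mu_t$, a strategy $v$ costs
$\E Y_0+\E^v\int(k_s(v_s)-\min k_s)\,ds$. The minimizer of $k_s$ is unique and defines a strategy, so it
coincides with $\alpha_s$ almost everywhere. By strong convexity,
\begin{equation}\label{sc}
k_s(u)-k_s(\alpha_s)\ge\tfrac\la2|u-\alpha_s|^2,\qquad u\in U.
\end{equation}

\emph{Step 2: the finite game.} Let $P^v$ be the law of the $N$-player game when the first player uses $v$
and the others use $\alpha(X^j,W)$. Taking the expectation of the backward equation under $P^v$ gives
\[
I(v)=\E Y_0+\E^v\left[\int_0^T\big(k_s(v_s)-k_s(\alpha_s)+r_s\big)\,ds+\Theta\right],
\]
where $r_s=DJ(v_s)-DJ(\alpha_s)$ and
\[
\Theta=DV_T+\int_0^T\left[DJ(\alpha_s)+Z_s\cdot\si^{-1}Db_1\right]ds.
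\]
We have $|r_s|\le\omega_s|v_s-\alpha_s|$, and the path functional $\Theta$ does not depend on $v$. Put
\[
a^2=\E^v\int_0^T|v_s-\alpha_s|^2ds,\qquad\Gamma^2=\sup_v\E^v(\Theta^2+\omega^2).
\]
The laws $P^v$ and $P^\alpha$ differ only in the drift of the first player, so $H(P^v|P^\alpha)\le Ca^2$.
By \eqref{hel} and \eqref{sc},
\begin{equation}\label{sq}
I(\alpha)-I(v)\le C\Gamma a-\tfrac\la2a^2\le C'\Gamma^2.
\end{equation}

In case (i) we have $P^\alpha=Q$ and $|\Theta|\le C\omega$. The density $dP^v/dQ$ is bounded in $L^2(Q)$
uniformly in $v$ and $N$. Hence $\Gamma^2\le C\|\omega\|^2_{L^4(Q)}$, which proves (i).

\emph{Step 3: case (ii).} Put $\rho_s=\rho(\mu^N_s,\mu_s)\le2$. The process $Y$ is bounded, since it is a
conditional expected cost under $\alpha$. Under $P^v$ its drift is $O(1+|Z|)$. It\^o's formula for $Y^2$
therefore gives $\E^v[\int_\tau^T|Z_s|^2ds\,|\,\FC_\tau]\le C$, uniformly in $v,N$ and the stopping time $\tau$.
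By \eqref{fef} with $f=\rho_s$,
\[
\Gamma^2\le C\sup_v\sup_s\E^v\rho_s^2.
\]

Let $H_t$ be the entropy of $P^v$ with respect to $Q$ on $\FC_t$. The two drifts of a player $j\ge2$ differ by
$O(\rho_s)$, and those of the first player by $O(1)$. Thus
\begin{equation}\label{Ht}
H_t\le C+CN\int_0^t\E^v\rho_s^2\,ds.
\end{equation}
Let $\bar\rho_s=\E_Q[\rho_s|W]$, which is a function of $\mu_s$. Moving one particle changes $\rho_s$ by at most
$2/N$. McDiarmid's bounded differences inequality gives $Q(\rho_s-\bar\rho_s>r\,|\,W)\le e^{-Nr^2/2}$, and hence
\[
\E_Q\exp\left(N(\rho_s-\bar\rho_s)_+^2/4\right)\le2.
\]
The law of $W$ is the same under $P^v$ and $Q$, so $\E^v\bar\rho_s^2\le\de_N^2$. By \eqref{DV},
\[
N\E^v\rho_s^2\le2N\de_N^2+8(H_s+\log2).
\]
Inserting this in \eqref{Ht} and applying Gronwall's lemma, we get $H_T\le C(1+N\de_N^2)$.
Therefore $\E^v\rho_s^2\le C(\de_N^2+1/N)$, and \eqref{sq} completes the proof. \qed

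\begin{remark}\label{remd}
The order $N^{-2/d}$ is attained for $d\ge3$. Let $\rho$ be the bounded Lipschitz distance and $\nu$ the
standard Gaussian law. Take $T=1$, $U=[-1,1]^d$, $b=u$, $\si=\mathrm{Id}$, $\ga=0$, $J=|u|^2/2$, $\mu_0=\de_0$ and
$V_T=\rho(\mu,\nu)\sin(x\cdot e_1)$. Then $\alpha=0$ is an equilibrium. Testing with the distance to the sample,
truncated at $cN^{-1/d}$, shows that $\bar\rho:=\E\rho(\mu^N_1,\nu)\ge c'N^{-1/d}$. The first player affects $\rho$
by at most $2/N$. So the constant control $-c\bar\rho e_1$, with small $c$, gains at least $c''\bar\rho^2-C/N$.
\end{remark}

\section{Proof of Theorem \ref{th5}}

Write $\av_i$ for the average over $1\le i\le N$, and $m_t=\av_iX^i_t$. For the zero profile,
$\omega=|X^1_1g(m_1)|\le C|X^1_1||m_1|$ has norm $O(N^{-1/2})$ in $L^4(Q)$. So the first assertion follows from
Theorem \ref{th4}(i).

For the second assertion, pass to a subsequence along which $N\ep_N\to\ell<\infty$. We must show that
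$\ell\ge1/(4\pi)$. Let $P$ be the law of the given profile $(u^i)$, and $\E$ the expectation under $P$.
The processes $B^i=X^i-X^i_0-\int u^i\,dt$ and $W$ are independent $P$-Brownian motions. They have the
martingale representation property, since a Girsanov transformation preserves it. Thus
\[
Y_t:=\E[g(m_1)|\FC_t]=Y_0+\sum_i\int_0^tZ^i\,dB^i+\int_0^tZ^0\cdot dW.
\]
We have $|Y|\le1$. With $\eta_N^2=\E g(m_1)^2\to0$, we also have
\begin{equation}\label{infl}
\av_i\E\int_0^1|Z^i|^2dt\le\eta_N^2/N.
\end{equation}
Put $e^i=u^i+Y$, so that $|e^i|\le3$. We shall show that $e^i$ must be small on average, and that this is
incompatible with the shape of $g$.

\emph{Step 1: a variational inequality.} Let player $i$ switch to a strategy $u^i+w^i$ with $|w^i|\le3$.
The new law has density $D^i=D^i_1$ with respect to $P$, where $D^i_t$ is the stochastic exponential of
$\int w^i\,dB^i$. Her terminal cost is $X^i_1Y_1$. By It\^o's formula for $X^iY$, her expected cost is
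\[
\E[X^i_0Y_0]+\E\left[D^i\int_0^1\left(\tfrac12(e^i+w^i)^2-\tfrac12Y^2+X^iZ^iw^i+Z^i\right)dt\right].
\]
With $F=\frac12\int Y^2dt$, the definition of $\ep_N$ therefore gives
\begin{align}\label{var0}
-\ep_N\le{}&\tfrac12\E\Big[D^i\int(e^i+w^i)^2dt\Big]-\tfrac12\E\int(e^i)^2dt\notag\\
&+\E\Big[D^i\int X^iZ^iw^i\,dt\Big]+\E\Big[(D^i-1)\int Z^i\,dt\Big]-\E\big[(D^i-1)F\big].
\end{align}

Let $S_i=(\int(w^i)^2dt)^{1/2}$. The variables $\sup_tD^i_t$ and $\sup_t|X^i_t|$ have moments of all orders,
bounded uniformly in $i,N$. By It\^o's isometry and H\"older's inequality,
\[
\|D^i-1\|_2+\big\|D^iS_i\sup_t|X^i_t|\big\|_2\le C\|S_i\|_{8/3}.
\]
We average \eqref{var0} over $i$. The third and fourth terms are estimated by the Cauchy--Schwarz inequality
and \eqref{infl}. For the last term, note that the variables $D^i-1$ are orthogonal in $L^2(P)$, since they are
integrals against independent Brownian motions. As $\|F\|_2\le\eta_N$, this gives
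\[
\big|\av_i\E[(D^i-1)F]\big|\le\eta_NN^{-1/2}\big(\av_i\|D^i-1\|_2^2\big)^{1/2}.
\]
Altogether,
\begin{equation}\label{var}
-\ep_N\le\frac12\av_i\E\Big[D^i\int(e^i+w^i)^2dt-\int(e^i)^2dt\Big]
+\frac{C\eta_N}{\sqrt N}\big(\av_i\|S_i\|^2_{8/3}\big)^{1/2}.
\end{equation}

\emph{Step 2: a rough bound.} Let $A=\av_i\E\int(e^i)^2dt$. Take $w^i=-e^i$, which is admissible because
$-Y\in U$. Since $S_i\le3$, Jensen's inequality gives $\av_i\|S_i\|^2_{8/3}\le CA^{3/4}$.
Thus \eqref{var} implies $A/2\le\ep_N+CN^{-1/2}A^{3/8}$, and so
\[
A\le CN^{-4/5}.
\]

\emph{Step 3: a sharp bound.} Let $L=\av_i\E\int|e^i|\,dt$. Fix $\theta>0$, put $s=\theta/\sqrt N$, and take
$w^i=-s\operatorname{sign}e^i$. For $s\le1$ the control $u^i+w^i$ lies in $U$, because $|Y|\le1$. We have
\[
(e^i+w^i)^2\le(e^i)^2-2s|e^i|+s^2,\qquad\|D^i-1\|_4\le Cs.
\]
By H\"older's inequality and Step 2,
\[
\av_i\E\Big[|D^i-1|\int\big((e^i)^2+2s|e^i|\big)dt\Big]\le CsA^{3/4}+Cs^2A^{1/2}=o(1/N).
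\]
The last term of \eqref{var} is also $o(1/N)$, since $S_i\le s$ and $\eta_N\to0$. Hence
$sL\le\ep_N+s^2/2+o(1/N)$, that is, $\limsup\sqrt NL\le\ell/\theta+\theta/2$. Optimizing over $\theta$ gives
\begin{equation}\label{L}
\limsup\sqrt N\,L\le\sqrt{2\ell}.
\end{equation}

\emph{Step 4: the obstruction.} Put $\bar e=\av_i\int e^i\,dt$ and $\bar B=\av_iB^i_1$. Then $\E|\bar e|\le L$ and
\[
m_1=m_0+\bar B+\bar e-\int_0^1Y_t\,dt.
\]
Let $\xi=m_1+g(m_1)$ and $G_0=\{m_0<0\}\in\FC_0$. Since $Y$ is a martingale with $Y_1=g(m_1)$, and $m_0$ has law
$\mathcal N(0,1/N)$,
\[
\E[\xi\1_{G_0}]=-(2\pi N)^{-1/2}+\E[\bar e\1_{G_0}].
\]
Outside $G_1=\{m_1<-1\}$ we have $\xi\ge0$, by the choice of $g$. On $G_1$ we have $g(m_1)=1$, and so $Y\le1$ gives
$\xi\ge m_0+\bar B+\bar e$. Therefore
\[
\E[\xi\1_{G_0}]\ge\E[\bar e\1_{G_0\cap G_1}]-\big(2P(G_1)/N\big)^{1/2}.
\]
Comparing the last two displays, we obtain
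\[
L\ge\E[\bar e\1_{G_0\setminus G_1}]\ge(2\pi N)^{-1/2}-\big(2P(G_1)/N\big)^{1/2}.
\]
By assumption $P(G_1)\to0$. With \eqref{L} this gives $2\ell\ge1/(2\pi)$, as required. \qed

\begin{thebibliography}{99}

\bibitem{AL} M. Arnese and D. Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control,
and games. arXiv:2603.10988.

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions. The Master Equation and the Convergence
Problem in Mean Field Games. Annals of Mathematics Studies 201, Princeton, 2019.

\bibitem{CD13} R. Carmona and F. Delarue. Probabilistic analysis of mean-field games. SIAM J. Control Optim. 51 (2013).

\bibitem{CD} R. Carmona and F. Delarue. Probabilistic Theory of Mean Field Games with Applications,
Vols. I and II. Springer, 2018.

\bibitem{CL} R. Carmona and D. Lacker. A probabilistic weak formulation of mean field games and applications.
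Ann. Appl. Probab. 25 (2015).

\bibitem{CDFP} A. Cecchin, P. Dai Pra, M. Fischer and G. Pelino. On the convergence problem in mean field games:
a two state model without uniqueness. arXiv:1810.05492.

\bibitem{DLR} F. Delarue, D. Lacker and K. Ramanan. From the master equation to mean field game limit theory:
a central limit theorem, arXiv:1804.08542; large deviations and concentration of measure, arXiv:1804.08550.

\bibitem{DT} M. F. Djete and N. Touzi. On approximate Nash equilibria in mean field games. arXiv:2601.20910.

\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure.
Probab. Theory Related Fields 162 (2015).

\bibitem{HMC} M. Huang, R. Malham\'e and P. Caines. Large population stochastic dynamic games: closed-loop
McKean--Vlasov systems and the Nash certainty equivalence principle. Commun. Inf. Syst. 6 (2006).

\bibitem{HY} M. Huang and X. Yang. Linear quadratic mean field games: decentralized $O(1/N)$-Nash equilibria.
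arXiv:2107.09168.

\bibitem{JW} P.-E. Jabin and Z. Wang. Mean field limit and propagation of chaos for Vlasov systems with bounded
forces. J. Funct. Anal. 271 (2016).

\bibitem{Kaz} N. Kazamaki. Continuous Exponential Martingales and BMO. Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{KT} V. N. Kolokoltsov and M. Troeva. On the mean field games with common noise and the McKean--Vlasov SPDEs.
arXiv:1506.04594.

\bibitem{KTY} V. N. Kolokoltsov, M. Troeva and W. Yang. On the rate of convergence for the mean-field approximation
of controlled diffusions with large number of players. Dyn. Games Appl. 4 (2014).

\bibitem{La18} D. Lacker. On a strong form of propagation of chaos for McKean--Vlasov equations.
Electron. Commun. Probab. 23 (2018).

\bibitem{La20} D. Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit.
Ann. Appl. Probab. 30 (2020).

\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. Jpn. J. Math. 2 (2007).

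\bibitem{Leh} J. Lehec. Representation formula for the entropy and functional inequalities.
Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013).

\bibitem{LM} H. Liao and C. Mou. A particle system approach towards the global well-posedness of master equations
for potential mean field games of control. arXiv:2412.11742.

\bibitem{NST} M. Nutz, J. San Martin and X. Tan. Convergence to the mean field game limit: a case study.
Ann. Appl. Probab. 30 (2020).

\bibitem{PP} E. Pardoux and S. Peng. Adapted solution of a backward stochastic differential equation.
Systems Control Lett. 14 (1990).

\end{thebibliography}

\end{document}
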